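\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\AG}{AG}
\newcommand{\elem}{\varepsilon}
\newcommand{\del}{\!\setminus\!}
\newcommand{\con}{/}

\begin{document}
\sloppy

\title[Representable Restrictions of Dense Matroids]{Representable Restrictions of Exponentially Dense Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for each integer $\ell \ge 2$ and real number $\gamma > 1$, every simple matroid $M$ with no $U_{2,\ell+2}$-minor and with $|M| \ge \gamma^{r(M)}$ has a restriction, on a constant proportion of its elements, that is representable over a field of order at most $\ell$. Consequently, in any base-$q$ exponentially dense minor-closed class, the number of points that forces an $\AG(n,q)$-restriction is within a constant factor of the corresponding number for $\GF(q)$-representable matroids. This is a sharp form of the density Hales-Jewett theorem for matroids of Geelen and Nelson. We also answer a question of Frederickson and Yepremyan on even circuits, and prove an Erd\H os-Stone theorem for every exponentially dense class.
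\end{abstract}

\maketitle

\section{Introduction}

For a prime power $q$, a minor-closed class of matroids is \emph{base-$q$ exponentially dense} if it contains the $\GF(q)$-representable matroids and its simple rank-$r$ members have $O(q^r)$ elements. By the Growth Rate Theorem [\ref{r:gkw}], every minor-closed class that omits a rank-$2$ uniform matroid and has more than quadratic growth is of this kind. Geelen and Nelson [\ref{r:dhj}] extended a theorem of Furstenberg and Katznelson [\ref{r:fk}] from the $\GF(q)$-representable matroids to all such classes:

\begin{theorem}\label{old}
Fix a base-$q$ exponentially dense minor-closed class $\cM$, a real number $\alpha > 0$ and an integer $n \ge 1$. For all large $r$, every simple rank-$r$ matroid in $\cM$ with at least $\alpha q^r$ elements has an $\AG(n,q)$-restriction.
\end{theorem}

This finds a representable restriction of bounded size in a matroid of nearly the largest possible density. We show that a positive proportion of the whole matroid is representable, and that any exponential density suffices:

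\begin{theorem}\label{maineasy}
For each integer $\ell \ge 2$ and real number $\gamma > 1$, there exists $\delta > 0$ such that every simple matroid $M$ with no $U_{2,\ell+2}$-minor and $|M| \ge \gamma^{r(M)}$ has a restriction with at least $\delta|M|$ elements that is representable over a field of order at most $\ell$.
\end{theorem}

The field can be bounded in terms of the growth rate of the class, however long its lines are. The following is our main result.

\begin{theorem}\label{main}
For each base-$q$ exponentially dense minor-closed class $\cM$ and real number $\gamma > 1$, there exists $\delta > 0$ such that every simple $M \in \cM$ with $|M| \ge \gamma^{r(M)}$ has a restriction with at least $\delta|M|$ elements that is representable over a field of order at most $q$.
\end{theorem}

If $\gamma > q-1$ and $r(M)$ is large, then counting points shows that the field is $\GF(q)$.

Extremal problems at exponential density thus reduce, up to a constant factor, to problems about finite vector spaces. Write $\ex_{\cM}(H;r)$ for the maximum size of a simple matroid in $\cM$ that has rank at most $r$ and no $H$-restriction, and write $\ex_q(H;r)$ when $\cM$ is the class of $\GF(q)$-representable matroids. Theorem~\ref{old} says that $\ex_{\cM}(\AG(n,q);r) = o(q^r)$ for fixed $n$. We strengthen it as follows; note that the constant does not depend on $n$.

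\begin{theorem}\label{sharp}
For each base-$q$ exponentially dense minor-closed class $\cM$ there is a constant $C$ such that, for all positive integers $n$ and $r$,
\[\ex_q(\AG(n,q);r) \le \ex_{\cM}(\AG(n,q);r) \le C\ex_q(\AG(n,q);r).\]
\end{theorem}

For $q \in \{2,3\}$ and each $n$, it is known that $\ex_q(\AG(n,q);r) = O(\gamma^r)$ for some $\gamma < q$. This is due to Bonin and Qin [\ref{r:bq}] for $q = 2$, and to Fox and Pham [\ref{r:fp}], building on Ellenberg and Gijswijt [\ref{r:eg}], for $q = 3$. Theorem~\ref{sharp} therefore gives an exponential improvement on Theorem~\ref{old} in these cases:

\begin{corollary}
For $q \in \{2,3\}$ and $n \ge 1$ there exists $\gamma < q$ such that, in each base-$q$ exponentially dense minor-closed class, every simple matroid $M$ of sufficiently large rank with $|M| \ge \gamma^{r(M)}$ has an $\AG(n,q)$-restriction.
\end{corollary}

For $q \ge 4$ such a bound is open even for representable matroids, and Theorem~\ref{sharp} shows that the general problem is equivalent to that special case.

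Frederickson and Yepremyan [\ref{r:fy}, Corollary 1.23] proved that, for fixed $q$ and $k \ge 2$, a simple rank-$r$ $\GF(q)$-representable matroid with no $2k$-element circuit has $O(q^{r/k})$ elements. They asked [\ref{r:fy}, Question 8.5] whether representability can be replaced by the exclusion of a line minor. Their theorem, together with Theorem~\ref{maineasy} for $\gamma = \ell^{1/k}$, shows that it can:

\begin{corollary}
For fixed integers $k,\ell \ge 2$, every simple rank-$r$ matroid with no $U_{2,\ell+2}$-minor and no $2k$-element circuit has $O(\ell^{r/k})$ elements.
\end{corollary}

When the excluded restriction is not affine, the constant factor is the point of interest, and a separate short argument determines it. For $1 \le c \le n$, the \emph{Bose-Burton geometry} $G(n-1,q,c)$ is obtained from $\PG(n-1,q)$ by deleting a flat of rank $n-c$. Let $h_{\cM}(r)$ be the maximum size of a simple matroid of rank at most $r$ in $\cM$.

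\begin{theorem}\label{es}
If $\cM$ is a base-$q$ exponentially dense minor-closed class and $1 \le c \le n$ are integers, then, as $r \to \infty$,
\[\ex_{\cM}(G(n-1,q,c);r) \le (1 - q^{1-c} + o(1))\,h_{\cM}(r).\]
Equality holds if $n$ is sufficiently large in terms of $c$ and $\cM$.
\end{theorem}

The case $c = 1$ is Theorem~\ref{old}, and the $\GF(q)$-representable case is the geometric Erd\H os-Stone theorem of Geelen and Nelson [\ref{r:es}].

The earlier results closest to Theorem~\ref{main} are of two kinds. Geelen and Nelson described the structure of the matroids that attain $h_{\cM}$ exactly [\ref{r:densest}], and of those with a spanning projective geometry and no large uniform minor [\ref{r:spanning}]. More recently, Ge [\ref{r:ge}] showed, with no density hypothesis, that a matroid of huge rank with no $U_{s,2s}$-minor has a representable flat of any prescribed fixed rank. The new difficulty here is that the restriction must have size comparable to $|M|$, so representability in bounded rank is not enough. We use the stacks of [\ref{r:dhj}], and two lemmas from that paper, to find a large restriction whose low-rank \emph{minors} are all representable. We then assemble these representations into a global one. No finiteness theorem for excluded minors is needed. Theorems~\ref{maineasy}, \ref{main} and~\ref{sharp} are all derived from Theorem~\ref{technical}.

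Our arguments need exponential density. We expect that this hypothesis can be dropped at a polynomial cost.

\begin{conjecture}
For each integer $\ell \ge 2$ there exists $c$ such that every simple matroid $M$ of rank $r \ge 2$ with no $U_{2,\ell+2}$-minor has a restriction with at least $r^{-c}|M|$ elements that is representable over a field of order at most $\ell$.
\end{conjecture}

\section{Preliminaries}

Undefined terminology is as in Oxley [\ref{r:oxley}]. The number of points of $M$ is $\elem(M)$, and $\cU(\ell)$ is the class of matroids with no $U_{2,\ell+2}$-minor. Throughout, $\ell \ge 2$ is an integer and $q,q'$ are prime powers. The \emph{codimension} of a set $X$ in $M$ is $r(M) - r_M(X)$. We write $r_{M \con C}(X)$ for $r_M(X \cup C) - r_M(C)$ even if $X$ meets $C$.

We need two density theorems. The first, which we use without comment, is from Kung [\ref{r:kung}].

\begin{theorem}
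A rank-$r$ matroid in $\cU(\ell)$ has at most $\frac{\ell^r-1}{\ell-1} \le \ell^r$ points, and hence at most $2^{\ell^r}$ flats.
\end{theorem}

The second is due to Geelen and Kabell [\ref{r:gk}]; this formulation is [\ref{r:dhj}, Theorem 2.1].

\begin{theorem}\label{gk}
For all $\ell$, integers $n \ge 2$ and real $\gamma > 1$, there is a number $\alpha = \alpha_{\ref{gk}}(n,\gamma,\ell)$ such that every $M \in \cU(\ell)$ with $\elem(M) \ge \alpha\gamma^{r(M)}$ has a $\PG(n-1,q)$-minor for some $q > \gamma$.
\end{theorem}

If $\cM$ is base-$q$ exponentially dense, then its growth rate gives integers $\ell,s \ge 2$ such that $\cM \subseteq \cU(\ell)$ and $\PG(s-1,q') \notin \cM$ for all $q' > q$.

A \emph{spanning $q$-geometry} of $M$ is a $\PG(r(M)-1,q)$-restriction. Every minor of $M$ is a spanning restriction of a contraction of $M$, so a matroid with a $\PG(n-1,q)$-minor has a rank-$n$ contraction with a spanning $q$-geometry. The following facts are standard.

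\begin{lemma}\label{geometry}
Let $M$ have a spanning $q$-geometry $R$.
\begin{enumerate}[(1)]
\item $E(M)$ is not the union of two nonspanning sets.
\item Every contraction of $M$ of positive rank has a spanning $q$-geometry.
\item If $r(M) \ge 3$ and $u,u' \colon E(M) \to \GF(q)^{r(M)}$ are representations of $M$, then there is a semilinear bijection $\tau$ of $\GF(q)^{r(M)}$ such that $\tau(u(x))$ is a nonzero multiple of $u'(x)$ for all $x \in E(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vector space is not the union of two proper subspaces, which gives (1). If $e$ is a nonloop and $B$ is a basis of $R$, then $e \notin \cl_M(B - \{b\})$ for some $b \in B$, and the hyperplane $\cl_R(B-\{b\})$ of $R$ is unchanged by contracting $e$; this gives (2). In (3), each representation maps $E(R)$ bijectively onto the points of the projective space, and every nonloop is parallel to an element of $R$. So the statement is the fundamental theorem of projective geometry.
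\end{proof}

Lastly we quote [\ref{r:dhj}, Lemma 5.2].

\begin{lemma}\label{liftag}
For all $q,\ell$ and integers $n \ge 2$ and $t \ge 0$, there is an integer $m = f_{\ref{liftag}}(n,q,\ell,t)$ with the following property. If $M \in \cU(\ell)$, and $M \con U$ has an $\AG(m-1,q)$-restriction for some set $U$ of rank at most $t$, then $M$ has an $\AG(n-1,q)$-restriction.
\end{lemma}

\section{Connectivity}

The proof of Theorem~\ref{old} begins by passing to one highly connected restriction. Such a restriction may contain a vanishing proportion of the elements, so we work with many of them at once.

Let $\beta > 1$. A nonempty set $F \subseteq E(M)$ is \emph{$\beta$-spread} if $|X| \le \beta^{r_M(X) - r_M(F)}|F|$ for all $X \subseteq F$. This is modelled on the spread families of extremal set theory, and our repeated removal of spread sets resembles the spread approximation method of Kupavskii and Zakharov [\ref{r:kz}]. Let $d_\beta$ be the least positive integer with $\beta^{-d_\beta} \le 1 - \beta^{-1}$.

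\begin{lemma}\label{spread}
Let $M$ be a matroid and $\beta > 1$.
\begin{enumerate}[(1)]
\item Each nonempty $A \subseteq E(M)$ has a $\beta$-spread subset $F$ with $|F| \ge \beta^{r_M(F) - r_M(A)}|A|$.
\item If $F$ is $\beta$-spread and $H$ is a flat not containing $F$, then $|F - H| \ge (1-\beta^{-1})|F|$ and $r_M(F-H) \ge r_M(F) - d_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose $F \subseteq A$ to maximise $\beta^{-r_M(F)}|F|$. In (2) we have $r_M(F \cap H) < r_M(F)$, so $|F \cap H| \le \beta^{-1}|F|$. Therefore $\beta^{r_M(F-H) - r_M(F)} \ge |F-H|/|F| \ge 1 - \beta^{-1} \ge \beta^{-d_\beta}$.
\end{proof}

For an integer $m \ge 2$, a set $A \subseteq E(M)$ is \emph{$(\beta,q,m)$-anchored} in $M$ by a set $U \subseteq E(M)$ if
\begin{itemize}
\item $M \con U$ has rank $m$ and has a spanning $q$-geometry, and
\item $A$ is the union of one or more disjoint $\beta$-spread sets, called \emph{pieces}, such that $F \cup U$ spans $M$ for each piece $F$.
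\end{itemize}
By Lemma~\ref{geometry}(2), enlarging $U$ shows that $A$ is then $(\beta,q,m')$-anchored whenever $2 \le m' \le m$. If $M \in \cU(\ell)$, then necessarily $q \le \ell$.

We first show that a dense matroid has a large anchored set.

\begin{lemma}\label{findanchor}
For all $\ell$, $\beta > 1$ and $m \ge 2$, there is an integer $f = f_{\ref{findanchor}}(\beta,m,\ell)$ such that every simple $M \in \cU(\ell)$ with $|M| \ge f\beta^{2r(M)}$ has, for some $q$, a $(\beta,q,m)$-anchored set of size at least $|M|/f$.
\end{lemma}
\begin{proof}
Choose an integer $s \ge 1$ such that $\beta^{k-1} \ge \alpha_{\ref{gk}}(m,\sqrt{\beta},\ell)\beta^{k/2}$ for all $k \ge s$. Let $c = \log_\ell \beta$ and $K = \lceil 2s/c \rceil$, and choose $f \ge \max(\ell^K, 4c^{-1}2^{\ell^K})$.

Let $M$ be as in the statement and let $r = r(M)$. Since $\ell^r \ge |M| \ge \ell^K$, we have $r \ge K$. Using Lemma~\ref{spread}(1), remove $\beta$-spread sets from $E(M)$ until fewer than $\frac12|M|$ elements remain, and let $\cF$ be the collection of sets removed. Each $F \in \cF$ satisfies $\ell^{r_M(F)} \ge |F| \ge \frac12\beta^{-r}|M| \ge \beta^r$, so $r_M(F) \ge cr$.

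Fix a basis $B$ of $M$. For each $F \in \cF$, choose $I_F \subseteq B$ so that $B - I_F$ is a basis of $M \con F$; thus $|I_F| = r_M(F)$. For $J \subseteq B$ let $\rho_J(F) = r_{M \con (B-J)}(F)$. Then
\[|J| \ge \rho_J(F) \ge r_M(F) + |B - (J \cup I_F)| - |B-J| = |I_F \cap J|.\]
The mean of $|I_F \cap J|$ over the $K$-element subsets $J$ of $B$ is at least $cK$, so some such $J$ satisfies $\sum_{F \in \cF}|F|\rho_J(F) \ge cK\sum_{F \in \cF}|F|$. As $\rho_J(F) \le K$, the sets $F \in \cF$ with $\rho_J(F) \ge \frac12 cK$ have total size at least $\frac{c}{2}\sum_{F \in \cF}|F| \ge \frac{c}{4}|M|$. At most $2^{\ell^K}$ flats of $M$ contain $B-J$. Hence there is a flat $W$, with $k = \rho_J(W) \ge s$, for which the union $A$ of the sets $F \in \cF$ with $\cl_M(F \cup (B-J)) = W$ has size at least $|M|/f$. These sets will be the pieces.

Let $U_0$ be the union of $B-J$ with a basis of $M \con W$. Then $r(M \con U_0) = k$, and $F \cup U_0$ spans $M$ for each piece $F$. Fix a piece $F$. If $X$ is a flat of codimension $k-1$ containing $U_0$, then $X \cup F$ is spanning, so submodularity gives $r_M(X \cap F) \le r_M(F) - (k-1)$, and therefore $|X \cap F| \le \beta^{1-k}|F|$. There are $\elem(M \con U_0)$ such flats and they cover $F$, so $\elem(M \con U_0) \ge \beta^{k-1}$. By Theorem~\ref{gk}, there is a set $U \supseteq U_0$ such that $M \con U$ has rank $m$ and has a spanning $q$-geometry for some $q$. This set anchors $A$.
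\end{proof}

An anchored set gives control over all cocircuits, after a harmless contraction.

\begin{lemma}\label{normalise}
Let $A$ be $(\beta,q,m)$-anchored in $M$ by $U$. There is a set $C \subseteq U - A$ such that, for $N = M \con C$ and $U' = U - C$, we have $N|A = M|A$, the set $A$ is $(\beta,q,m)$-anchored in $N$ by $U'$, and $D \cup U'$ has codimension at most $d_\beta$ in $N$ for every cocircuit $D$ of $N$.
\end{lemma}
\begin{proof}
Since $A \cup U$ is spanning, $M \con A$ has a basis $C \subseteq U - A$. The first two conclusions are immediate, and $A$ spans $N$. So, if $D$ is a cocircuit of $N$, some piece $F$ is not contained in the hyperplane $E(N) - D$. Lemma~\ref{spread}(2) gives $r_N(F \cap D) \ge r_N(F) - d_\beta$, and so $r_N(D \cup U') \ge r_N(F \cup U') - d_\beta = r(N) - d_\beta$.
\end{proof}

Call a matroid \emph{$t$-round} if each of its cocircuits has codimension at most $t$. This property is preserved by contraction. The next lemma adapts [\ref{r:exp}, Lemma 8.1] to this notion of connectivity.

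\begin{lemma}\label{contract}
For all $q,\ell$ and integers $n \ge 1$ and $t \ge 0$, there is an integer $m = f_{\ref{contract}}(n,q,t,\ell) \ge 2$ with the following property. Let $M \in \cU(\ell)$ be $t$-round, and suppose that $M \con U$ has a $\PG(m-1,q)$-restriction for some set $U$ of rank at most $t$. If $T \subseteq E(M)$ has rank at most $t$ and $W \subseteq E(M)$ has codimension at most $t$, then there is a set $C$ such that $M \con C$ has rank at least $n$, has a spanning $q$-geometry, has $M|T$ as a restriction, and is spanned by $W - C$.
\end{lemma}
\begin{proof}
Let $s = n+2t$ and $m = \max(2,f_{\ref{liftag}}(s+1,q,\ell,t))$. By Lemma~\ref{liftag}, $M$ has an $\AG(s,q)$-restriction. This restriction has an element $e \notin \cl_M(T)$, and $M \con e$ has as restrictions both $M|T$ and some $R \cong \PG(s-1,q)$. Let $C_0$ be a maximal set containing $e$ for which $M|T$ and $R$ are restrictions of $N = M \con C_0$.

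Suppose that $R$ does not span $N$. Then some cocircuit $D$ of $N$ avoids $\cl_N(E(R))$. Since $r_N(D) \ge r(N) - t > t$, some element of $D$ also lies outside $\cl_N(T)$. This element can be added to $C_0$, a contradiction. So $N$ has rank $s$ and a spanning $q$-geometry.

Now, for as long as $W$ is not spanning, contract an element spanned by neither $W$ nor $T$. Each step preserves $M|T$ and lowers the codimension of $W$, so there are at most $t$ steps and the rank stays at least $n+t > r_M(T)$. By Lemma~\ref{geometry}, there is a spanning $q$-geometry at every stage, and the required element always exists.
\end{proof}

\section{Stacks}

Following [\ref{r:dhj}], a \emph{$(q,h,t)$-stack} is a matroid $S$ spanned by the union of disjoint sets $F_1,\dotsc,F_h$ for which each of the matroids $(S \con (F_1 \cup \dotsb \cup F_{i-1}))|F_i$ has rank at most $t$ and is not $\GF(q)$-representable. A matroid is \emph{weakly round} if its ground set is not the union of a set of codimension at least $1$ and a set of codimension at least $2$. We use the following result, [\ref{r:dhj}, Lemma 4.3].

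\begin{lemma}\label{stackwin}
For all $q,\ell$ and integers $n \ge 2$ and $t \ge 0$, there are positive integers $h = h_{\ref{stackwin}}(n,q,\ell)$ and $m = f_{\ref{stackwin}}(n,q,t,\ell)$ such that every weakly round matroid in $\cU(\ell)$ with a $(q,h,t)$-stack restriction and a $\PG(m-1,q)$-minor has a $\PG(n-1,q')$-minor for some $q' > q$.
\end{lemma}

Say that a matroid is \emph{$(q,t)$-representable} if all of its minors of rank at most $t$ are $\GF(q)$-representable. In [\ref{r:dhj}] a stack is grown upwards from the bottom of the lattice of flats. We grow one downwards from near the top, where a flat can contain a constant proportion of the elements.

\begin{lemma}\label{dichotomy}
For all $q,\ell$, $\beta > 1$ and integers $n \ge 2$ and $t \ge 0$, there are an integer $m = f_{\ref{dichotomy}}(\beta,n,q,t,\ell)$ and a real number $\eta > 0$ with the following property. If $A$ is $(\beta,q,m)$-anchored in $M \in \cU(\ell)$, then there is a set $A' \subseteq A$ with $|A'| \ge \eta|A|$ such that either
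\begin{enumerate}[(1)]
\item $M|A'$ is $(q,t)$-representable, or
\item $A'$ is $(\beta,q',n)$-anchored in $M$ for some $q' > q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h = h_{\ref{stackwin}}(n,q,\ell)$, $n_0 = f_{\ref{stackwin}}(n,q,t,\ell)$ and $t_0 = d_\beta + ht$. Set
\[m = h + f_{\ref{contract}}(n_0,q,t_0,\ell), \quad k = m + ht, \quad \eta = \min\left((1-\beta^{-1})\ell^{-k},\, 2^{-\ell^k}\right).\]

Let $U$ anchor $A$. If $C$ is the set given by Lemma~\ref{normalise}, then either outcome for $M \con C$ implies the same outcome for $M$; for (2), add $C$ to the anchoring set. So we may assume that $D \cup U$ has codimension at most $d_\beta$ for each cocircuit $D$ of $M$. Assume also that no subset of $A$ of size at least $\eta|A|$ satisfies (1).

We claim that, for each $j \in \{0,\dotsc,h\}$, there are flats $Z_0 \subseteq \dotsb \subseteq Z_j$ of $M$ such that $Z_j$ contains $U$ and has codimension $m-j$, and each $(M|Z_i) \con Z_{i-1}$ has rank at most $t$ and is not $\GF(q)$-representable. For $j = 0$ take $Z_0 = \cl_M(U)$.

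Suppose that we have such flats for some $j < h$. No piece of $A$ is contained in $Z_j$, so $|A - Z_j| \ge (1-\beta^{-1})|A|$ by Lemma~\ref{spread}(2). Since $r(M \con Z_0) \le k$, there is some $p \in A - Z_j$ whose parallel class in $M \con Z_0$ contains at least $\eta|A|$ elements of $A$. Let $Z_i' = \cl_M(Z_i \cup \{p\})$ for each $i$. As $p \notin Z_j$, the matroid $(M|Z_i') \con Z_{i-1}'$ has $(M|Z_i) \con Z_{i-1}$ as a spanning restriction, and $Z_j'$ has codimension $m-j-1$. Moreover $|A \cap Z_0'| \ge \eta|A|$, so $M|Z_0'$ is not $(q,t)$-representable. There is therefore a flat $Y \subseteq Z_0'$ such that $(M|Z_0') \con Y$ has rank at most $t$ and is not $\GF(q)$-representable. The chain $Y \subseteq Z_0' \subseteq \dotsb \subseteq Z_j'$ proves the claim for $j+1$.

Take the flats for $j = h$, and let $N = M \con Z_0$ and $T = Z_h - Z_0$. Then $N|T$ is a $(q,h,t)$-stack of rank at most $ht$, and $r(N) \le k$. The matroid $N \con T$ is a rank-$(m-h)$ contraction of $M \con U$, so it has a spanning $q$-geometry. For every $X \subseteq E(M)$ we have
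\[r_M(X \cup Z_0) \ge r_M(X \cup Z_h) - ht \ge r_M(X \cup U) - ht.\]
Each cocircuit of $N$ is a cocircuit of $M$, so this shows that $N$ is $t_0$-round. It also shows that $\cl_N(F - Z_0)$ has codimension at most $ht$ in $N$ for each piece $F$. Since $N$ has at most $2^{\ell^k}$ flats, there is a flat $W$ of $N$, of codimension at most $ht$, such that the union $A'$ of the pieces $F$ with $\cl_N(F - Z_0) = W$ has size at least $\eta|A|$.

By Lemma~\ref{contract}, some contraction $N'$ of $N$ has rank at least $n_0$, has a spanning $q$-geometry, has $N|T$ as a restriction, and is spanned by $W \cap E(N')$. It is weakly round by Lemma~\ref{geometry}(1). By Lemma~\ref{stackwin}, some rank-$n$ contraction of $N'$ has a spanning $q'$-geometry with $q' > q$. Write this contraction as $M \con U'$. Then $F \cup U'$ spans $M$ for each piece $F \subseteq A'$, so (2) holds.
\end{proof}

The field can grow only boundedly many times, so repeating this argument leads to the first outcome.

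\begin{lemma}\label{local}
For all $\ell$, $\beta > 1$ and integers $n \ge 2$ and $t \ge 0$, there is an integer $f = f_{\ref{local}}(\beta,n,t,\ell)$ with the following property. If $M \in \cU(\ell)$ is simple and $|M| \ge f\beta^{2r(M)}$, then there are a prime power $q \le \ell$ and sets $A' \subseteq A \subseteq E(M)$ such that $A$ is $(\beta,q,n)$-anchored in $M$, the matroid $M|A'$ is $(q,t)$-representable, and $|A'| \ge |M|/f$.
\end{lemma}
\begin{proof}
Choose integers $m_2 \ge m_3 \ge \dotsb \ge m_{\ell+1} = n$, in decreasing order of index, so that $m_q \ge f_{\ref{dichotomy}}(\beta,m_{q+1},q,t,\ell)$ for each prime power $q \le \ell$. Let $\eta \le 1$ be the least of the corresponding constants from Lemma~\ref{dichotomy}. Let $f_0 = f_{\ref{findanchor}}(\beta,m_2,\ell)$ and $f = \lceil f_0\eta^{-\ell} \rceil$.

Lemma~\ref{findanchor} gives a set of size at least $|M|/f_0$ that is $(\beta,q,m_q)$-anchored for some $q \le \ell$. Apply Lemma~\ref{dichotomy} to it. In the first outcome we stop. In the second, we have a subset that is $(\beta,q',m_{q+1})$-anchored, and hence $(\beta,q',m_{q'})$-anchored, for some $q'$ with $q < q' \le \ell$, and we apply the lemma again. We stop after at most $\ell$ applications, each of which retains at least a proportion $\eta$ of the elements.
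\end{proof}

\section{Lifting}

In this section we lift representations of low-rank contractions to a representation of a large flat. The first lemma is a local criterion for representability. It is in the spirit of Tutte's construction of representations from hyperplanes [\ref{r:tutte}] and of Kantor's embedding theorems [\ref{r:kantor}]; we give a direct proof.

For a set $Y$ in a matroid $N$, let $\cH(Y)$ be the set of hyperplanes containing $Y$. If $B$ is a basis of $N \con Y$, the hyperplanes $\cl_N(Y \cup (B - \{b\}))$, for $b \in B$, are \emph{fundamental} for $(Y,B)$.

\begin{lemma}\label{glue}
Let $N$ be a matroid and let $(\varphi_H)$ be a family of vectors in a vector space over a field $\bF$, indexed by the hyperplanes of $N$. Suppose that, for each flat $Y$ of codimension at most $3$ and each basis $B$ of $N \con Y$, the vectors indexed by the fundamental hyperplanes for $(Y,B)$ form a basis of the span of $\{\varphi_H \colon H \in \cH(Y)\}$. Then $N$ is $\bF$-representable.
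\end{lemma}
\begin{proof}
For $Y \subseteq E(N)$, let $S(Y)$ be the vector space of functions $g \colon \cH(Y) \to \bF$ such that, for each flat $L \supseteq Y$ of codimension $2$, some linear functional $\lambda$ satisfies $g(H) = \lambda(\varphi_H)$ for all $H \in \cH(L)$. If $Y \subseteq Y'$, then restriction maps $S(Y)$ into $S(Y')$. We write $S(a)$ for $S(\{a\})$, $\cH(a,b)$ for $\cH(\{a,b\})$, and so on.

\medskip
\noindent\textbf{Claim.} \emph{For each $Y \subseteq E(N)$ and each basis $B$ of $N \con Y$, evaluation at the fundamental hyperplanes is an isomorphism from $S(Y)$ to $\bF^B$.}
\medskip

We use induction on $j = |B|$. The claim is trivial for $j \le 1$ and follows from the hypothesis for $j = 2$. Let $j \ge 3$. By contracting $\cl_N(Y)$, we may assume that $Y = \varnothing$ and that $N$ is loopless, of rank $j$.

Suppose that $g \in S(\varnothing)$ vanishes at the fundamental hyperplanes for $(\varnothing,B)$. By induction, $g$ vanishes on $\cH(b)$ for each $b \in B$. Given any $c \in E(N)$, choose a basis $B' \subseteq B$ of $N \con c$. As $|B'| \ge 2$, each fundamental hyperplane for $(\{c\},B')$ meets $B$, so by induction $g$ vanishes on $\cH(c)$. Thus $g = 0$, and the evaluation map is injective.

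It remains to show that $\dim S(\varnothing) \ge j$. For $j = 3$ this follows from the hypothesis, by considering the functions $H \mapsto \lambda(\varphi_H)$. Let $j \ge 4$, choose distinct $a,b \in B$, and let $L = \cl_N(\{a,b\})$. By induction, the pairs $(g_a,g_b) \in S(a) \times S(b)$ that agree on $\cH(a,b)$ form a space of dimension at least $2(j-1) - (j-2) = j$. Such a pair defines a function $g$ on $\cH(a) \cup \cH(b)$, and it suffices to extend each such $g$ to a member of $S(\varnothing)$.

For each $c \notin L$, choose a basis $B'$ of $N \con c$ containing $a$ and $b$. Every fundamental hyperplane for $(\{c\},B')$ contains $a$ or $b$, so by induction there is some $g_c \in S(c)$ that agrees with $g$ at all of them. They include the fundamental hyperplanes for $(\{a,c\},B'-\{a\})$ and for $(\{b,c\},B'-\{b\})$. So, again by induction, $g_c$ agrees with $g$ on $\cH(a,c) \cup \cH(b,c)$.

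If $c,c' \notin L$ are distinct and not parallel in $N \con L$, then $N \con \{c,c'\}$ has a basis containing $a$ and $b$. At each of the corresponding fundamental hyperplanes we have $g_c = g = g_{c'}$, so $g_c$ and $g_{c'}$ agree on $\cH(c,c')$. Now let $H$ be a hyperplane containing neither $a$ nor $b$. The set $H - L$ has rank $j - 2 \ge 2$ in $N \con L$, so for any two of its elements that are parallel in $N \con L$, it has a third that is parallel to neither. Hence $g_c(H)$ is the same for all $c \in H-L$; define $g(H)$ to be this value. The extended function agrees with $g_c$ on $\cH(c)$ for every $c \notin L$, and with $g_a$ on $\cH(a)$. Every flat of codimension $2$ has rank at least $2$, so it equals $L$ or has an element outside $L$. Therefore $g \in S(\varnothing)$, and the claim is proved.

\medskip
Return to the original matroid $N$, and let $e$ be a nonloop and $B$ a basis containing $e$. By the claim, a member of $S(\varnothing)$ vanishes on $\cH(e)$ if and only if it vanishes at $\cl_N(B - \{b\})$ for all $b \in B - \{e\}$, and such members form a one-dimensional space. Let $\psi_e$ span this space, and let $\psi_e = 0$ when $e$ is a loop. For each basis $B$, the isomorphism $S(\varnothing) \to \bF^B$ takes the $\psi_b$, for $b \in B$, to nonzero multiples of the unit vectors, so they are independent. If $I \subseteq B$ and $e \in \cl_N(I)$, then $\psi_e$ vanishes at $\cl_N(B-\{b\})$ for each $b \in B - I$, and so lies in the span of $\{\psi_b \colon b \in I\}$. Thus $e \mapsto \psi_e$ represents $N$.
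\end{proof}

To apply this lemma we need to choose the local representations consistently, although they need not be unique. A projective geometry lying above the flat makes this choice for us.

\begin{lemma}\label{repflat}
For all $q$ and integers $d \ge 0$, there is an integer $f_{\ref{repflat}}(q,d)$ with the following property. Let $m \ge f_{\ref{repflat}}(q,d)$, and let $Z$ be a flat of codimension $m$ in a $(q,m+3)$-representable matroid $M$. If $M \con Z$ has a spanning $q$-geometry, and $D \cup Z$ has codimension at most $d$ for each cocircuit $D$ of $M$, then $M|Z$ is $\GF(q)$-representable.
\end{lemma}
\begin{proof}
Set $f_{\ref{repflat}}(q,d) = \max(4,d+1,f_{\ref{contract}}(3,q,d+5,q))$. Let $\bF = \GF(q)$ and $E_0 = E(M) - Z$. Since $m > d$, no cocircuit is contained in $Z$, so $E_0$ spans $M$.

Fix a representation $v \colon E_0 \to \bF^m$ of $M \con Z$, and put $v(x) = 0$ for $x \in Z$. Every one-dimensional subspace of $\bF^m$ is spanned by some $v(x)$. Let
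\[K = \Big\{\xi \in \bF^{E_0} \colon \sum_{x \in E_0}\xi_x v(x) = 0\Big\},\]
and call $\xi \in K$ \emph{short} if its support has size at most $3$. The short vectors span $K$. Indeed, let $B$ be a basis of $M \con Z$. By induction on the number of nonzero coordinates of $v(x)$ with respect to $v(B)$, the unit vector at each $x \in E_0$ is congruent, modulo the span of the short vectors, to a vector supported on $B$; and the only member of $K$ supported on $B$ is zero.

Let $Y$ be a flat of $M|Z$ of codimension $j \le 3$ in $M|Z$. A representation of $M \con Y$ is \emph{normal} if it has the form $x \mapsto (v(x),w(x)) \in \bF^m \times \bF^j$. A normal representation exists. To see this, take a representation of the rank-$(m+j)$ matroid $M \con Y$ in which $Z - Y$ spans $\{0\} \times \bF^j$. Its first $m$ coordinates represent $M \con Z$. By Lemma~\ref{geometry}(3), they can be made equal to $v$ by applying a field automorphism, changing the basis of $\bF^m$, and scaling the vectors.

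Given a normal representation $(v,w)$, define a linear map $\theta_w \colon (\bF^j)^* \to K^*$ by
\[\theta_w(\lambda)(\xi) = \sum_{x \in E_0}\xi_x\lambda(w(x)).\]
This map is injective: if $\theta_w(\lambda) = 0$, then some $\mu \in (\bF^m)^*$ satisfies $\lambda(w(x)) = \mu(v(x))$ for all $x \in E_0$, and since $E_0$ spans $M \con Y$ it follows that $\lambda = 0$. When $j = 1$, let $\varphi_w \in K^*$ be the nonzero functional $\xi \mapsto \sum_{x \in E_0}\xi_x w(x)$.

\medskip
\noindent\textbf{Claim.} \emph{If $H$ is a hyperplane of $M|Z$, and $u = (v,w)$ and $u' = (v,w')$ are normal representations of $M \con H$, then $\varphi_{w'}$ is a nonzero multiple of $\varphi_w$.}
\medskip

Let $N = M \con H$. Fix a short vector $\xi$ with $\varphi_w(\xi) \ne 0$, and let $\xi'$ be any short vector. Choose a $4$-dimensional subspace $P$ of $\bF^m$ containing $v(x)$ for all $x$ in the supports of $\xi$ and $\xi'$, and let $T = \{x \in E(N) \colon v(x) \in P\}$. Then $T$ contains $Z-H$, and each of $u(T)$ and $u'(T)$ spans $P \times \bF$; in particular $r_N(T) = 5$.

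The matroid $N$ is in $\cU(q)$, and it is $(d+1)$-round because $r_N(Z-H) = 1$. By Lemma~\ref{contract}, with $U = Z-H$ and $W = E(N)$, some contraction $N \con C$ of rank at least $3$ has a spanning $q$-geometry and has $N|T$ as a restriction. Taking quotients by the spans of $u(C)$ and $u'(C)$ gives two representations of $N \con C$. Both quotient maps are injective on $P \times \bF$, since $C$ is skew to $T$. So Lemma~\ref{geometry}(3) gives a semilinear bijection $\tau$ of $P \times \bF$ such that $\tau(u(x))$ is a nonzero multiple of $u'(x)$ for all $x \in T$.

Taking $x \in Z-H$ shows that $\tau$ preserves $\{0\} \times \bF$. The map that $\tau$ induces on $P$ fixes every one-dimensional subspace, so it is multiplication by a scalar, and $\tau$ is linear. After scaling $\tau$, we may assume that the induced map is the identity. Then $\tau(u(x)) = u'(x)$ for all $x \in T \cap E_0$, and $\tau(0,1) = (0,a)$ for some $a \ne 0$. Applying $\tau$ to $\sum_x \xi_x u(x) = (0,\varphi_w(\xi))$ gives $\varphi_{w'}(\xi) = a\varphi_w(\xi)$, and likewise $\varphi_{w'}(\xi') = a\varphi_w(\xi')$. The first equation shows that $a$ does not depend on $\xi'$. As the short vectors span $K$, the claim follows.

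\medskip
For each hyperplane $H$ of $M|Z$, let $\varphi_H = \varphi_w$ for some normal representation $(v,w)$ of $M \con H$. We verify the hypothesis of Lemma~\ref{glue} for $M|Z$. Let $Y$ be a flat of $M|Z$ of codimension $j \le 3$, and let $(v,w)$ be a normal representation of $M \con Y$. The restriction of $w$ to $Z-Y$ represents $(M|Z) \con Y$ in $\bF^j$. For each hyperplane $H \supseteq Y$ of $M|Z$, let $\lambda_H$ be a nonzero functional on $\bF^j$ that vanishes on $w(H-Y)$. Then $(v,\lambda_H \circ w)$ gives a normal representation of $M \con H$, so by the claim $\varphi_H$ is a nonzero multiple of $\theta_w(\lambda_H)$. For any basis of $(M|Z) \con Y$, the functionals $\lambda_H$ of the fundamental hyperplanes form a basis of $(\bF^j)^*$. Since $\theta_w$ is injective, the hypothesis holds, and $M|Z$ is $\GF(q)$-representable.
\end{proof}

\section{The Main Result}

Lemma~\ref{local} finds an anchored set in $M$, whereas Lemma~\ref{repflat} needs one that is anchored inside a $(q,t)$-representable matroid, for the same $q$. We arrange this by iterating until a field is repeated.

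\begin{theorem}\label{technical}
For all $\ell$, integers $n \ge 2$ and real $\gamma > 1$, there is an integer $f = f_{\ref{technical}}(n,\gamma,\ell)$ with the following property. If $M \in \cU(\ell)$ is simple and $|M| \ge f\gamma^{r(M)}$, then, for some prime power $q \le \ell$, the matroid $M$ has both a $\PG(n-1,q)$-minor and a $\GF(q)$-representable restriction with at least $|M|/f$ elements.
\end{theorem}
\begin{proof}
Let $\beta = \sqrt{\gamma}$, and choose an integer $m \ge n$ with $m \ge f_{\ref{repflat}}(q,d_\beta)$ for all $q \le \ell$. Let $k = f_{\ref{local}}(\beta,m+1,m+3,\ell)$, and set $f = k^\ell\ell^{m+1}$.

Let $M_0 = M$. For $i = 0,\dotsc,\ell-1$ in turn, apply Lemma~\ref{local} to $M_i$. This gives a prime power $q_i \le \ell$, a set $A_i$ that is $(\beta,q_i,m+1)$-anchored in $M_i$, and a $(q_i,m+3)$-representable restriction $M_{i+1}$ of $M_i$, with $|A_i| \ge |M_{i+1}| \ge |M_i|/k$. Each application is valid because $|M_i| \ge k^{-i}|M| \ge k\beta^{2r(M_i)}$.

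There are fewer than $\ell$ prime powers that are at most $\ell$, so $q_i = q_j = q$ for some $i < j \le \ell-1$. The matroid $M_j$ is a restriction of $M_{i+1}$, so it is $(q,m+3)$-representable, and $A = A_j$ is a $(\beta,q,m+1)$-anchored set of $M_j$ with $|A| \ge k^{-\ell}|M|$. In particular, $M$ has a $\PG(n-1,q)$-minor.

By Lemma~\ref{normalise}, there are a contraction $N$ of $M_j$ with $N|A = M|A$, and a set $U$ anchoring $A$ in $N$, such that $D \cup U$ has codimension at most $d_\beta$ for each cocircuit $D$ of $N$. The flats of $N$ of codimension $m$ that contain $U$ cover $E(N)$, and there are $\elem(N \con U) \le \ell^{m+1}$ of them. So one of them, say $Z$, satisfies $|A \cap Z| \ge \ell^{-m-1}|A| \ge |M|/f$. By Lemma~\ref{geometry}(2), $N \con Z$ has a spanning $q$-geometry. Lemma~\ref{repflat} now shows that $N|Z$ is $\GF(q)$-representable, and hence so is $M|(A \cap Z)$.
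\end{proof}

\begin{proof}[Proof of Theorems~\ref{maineasy} and~\ref{main}]
For Theorem~\ref{maineasy}, let $s = 2$. For Theorem~\ref{main}, choose $\ell,s \ge 2$ so that $\cM \subseteq \cU(\ell)$ and $\PG(s-1,q') \notin \cM$ for all $q' > q$. Let $f = f_{\ref{technical}}(s,\sqrt{\gamma},\ell)$ and $\delta = f^{-2}$. If $|M| \ge f\gamma^{r(M)/2}$, then Theorem~\ref{technical} gives the required restriction. Otherwise $|M| < f|M|^{1/2}$, so $\delta|M| < 1$, and a single element will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The first inequality holds because $\cM$ contains the $\GF(q)$-representable matroids. If $(n,q) = (1,2)$, then both extremal numbers are $1$, so assume otherwise. Let $x = \ex_q(\AG(n,q);r)$. Put $\gamma = q-1$ if $q \ge 3$, and $\gamma = 2^{1/3}$ if $q = 2$.

We first check that $x \ge \gamma^{r-1}$. For $q \ge 3$, consider the $(q-1)^{r-1}$ vectors in $\GF(q)^r$ with first coordinate $1$ and no zero coordinate. No $q$ of these points are collinear, since some coordinate takes every value along an affine line, so they contain no $\AG(n,q)$-restriction. For $q = 2$ and $n \ge 2$, let $S$ be a maximal set of nonzero vectors in $\GF(2)^r$ containing no $4$-element circuit. Then $S$ has no $\AG(n,2)$-restriction. Every nonzero vector is a sum of three not necessarily distinct members of $S$, so $|S|^3 \ge 2^{r-1}$.

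Let $\delta \le 1$ be given by Theorem~\ref{main} for $\cM$ and $\gamma$. Let $M \in \cM$ be simple, with rank at most $r$ and no $\AG(n,q)$-restriction. If $|M| < \gamma^r$, then $|M| \le \gamma x$. Otherwise $M$ has a $\GF(q')$-representable restriction $N$ with $q' \le q$ and $|N| \ge \delta|M|$. If $q' = q$, then $|N| \le x$. If $q' < q$, then $q \ge 3$ and $|N| \le (q-1)^r \le \gamma x$. So the theorem holds with $C = \gamma/\delta$.
\end{proof}

\section{Bose-Burton Geometries}

It remains to prove Theorem~\ref{es}. We use two further theorems of Geelen and Nelson, from [\ref{r:es}] and [\ref{r:densest}, Theorem 1.2] respectively.

\begin{theorem}\label{ges}
For all $q$ and $1 \le c \le n$, we have $\ex_q(G(n-1,q,c);r) = (1 - q^{1-c} + o(1))\frac{q^r-1}{q-1}$ as $r \to \infty$.
\end{theorem}

\begin{theorem}\label{densest}
For each base-$q$ exponentially dense minor-closed class $\cM$, there are integers $k,d \ge 0$ such that the following hold for all large $r$. First, $h_{\cM}(r) = \frac{q^{r+k}-1}{q-1} - qd$. Second, each rank-$r$ matroid in $\cM$ with $h_{\cM}(r)$ points is, up to simplification, of the form $N \con K$, where $K$ is a $k$-element independent set of a rank-$(r+k)$ matroid $N$ with $N \del K \cong \PG(r+k-1,q)$.
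\end{theorem}

For the upper bound we contract a maximal stack, as in [\ref{r:dhj}]. We then choose a dense flat that is skew to the stack, so that no density is lost in undoing the contraction.

\begin{proof}[Proof of Theorem~\ref{es}]
Let $k$ be given by Theorem~\ref{densest}, and let $G = G(n-1,q,c)$.

\medskip
\textbf{The upper bound.} Let $\rho > \rho' > 1 - q^{1-c}$. By Theorem~\ref{ges}, there is an integer $t \ge 1$ with $\ex_q(G;t) < \rho'\frac{q^t-1}{q-1}$. Choose $\ell,s \ge 2$ so that $\cM \subseteq \cU(\ell)$ and $\PG(s-1,q') \notin \cM$ for all $q' > q$, and let $h = h_{\ref{stackwin}}(s,q,\ell)$. It suffices to find a $G$-restriction in each simple $M \in \cM$ of large rank with $|M| \ge \rho q^{r(M)+k}/(q-1)$.

Let $\beta = q - \frac14$. Lemma~\ref{spread}(1) gives a restriction $N$ of $M$, of rank $r$ say, whose ground set is $\beta$-spread and for which
\[|N| \ge \beta^{r - r(M)}|M| \ge \rho q^{r+k}/(q-1).\]
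Since $\ell^r \ge |N| \ge \beta^{-r(M)}|M|$, the rank $r$ tends to infinity with $r(M)$. Since $\beta^{-1} + \beta^{-2} < 1$, the matroid $N$ is weakly round. By Theorem~\ref{gk} with $\gamma = q - \frac12$, and by the choice of $s$, it has a $\PG(f_{\ref{stackwin}}(s,q,t,\ell)-1,q)$-minor. So by Lemma~\ref{stackwin} it has no $(q,h,t)$-stack restriction. Choose $S \subseteq E(N)$ so that $N|S$ is a $(q,j,t)$-stack, with $0 \le j < h$ and $j$ as large as possible. Then every restriction of $N \con S$ of rank at most $t$ is $\GF(q)$-representable.

We construct flats $\varnothing = X_0 \subset X_1 \subset \dotsb \subset X_t$ of $N$, each skew to $S$, with $r_N(X_i) = i$ and $|X_{i+1} - X_i| \ge \rho' q^i$. Given $X_i$ with $i < t$, the flat $\cl_N(X_i \cup S)$ has at most $\ell^{ht}$ elements, and $N \con X_i$ has at most $q^{r-i+k}/(q-1)$ points. So some parallel class of $N \con X_i$ lies outside $\cl_N(X_i \cup S)$ and has size at least
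\[(|N| - \ell^{ht})(q-1)q^{i-r-k} \ge \rho' q^i,\]
since $r$ is large. Add this class to $X_i$ to obtain $X_{i+1}$. Now $N|X_t = (N \con S)|X_t$ is a simple rank-$t$ $\GF(q)$-representable matroid with at least $\rho'\frac{q^t-1}{q-1}$ elements, so it has a $G$-restriction.

\medskip
\textbf{The lower bound.} Let $b = k(c+k)$, and suppose that $n \ge (b+1)c$. For large $r$, take $N$ and $K$ as in Theorem~\ref{densest}, and let $R = N \del K$ and $M = N \con K$. The matroid $M$ is loopless, as otherwise the lines of $R$ through a loop would cover $E(M)$ by fewer than $h_{\cM}(r)$ sets of rank at most $1$. Let $W$ be a flat of $R$ of codimension $c-1$. The simplification of $M \del W$ is in $\cM$, and its size is at least $h_{\cM}(r) - |W| = (1-q^{1-c}+o(1))h_{\cM}(r)$. We show that $M \del W$ has no $G$-restriction.

Among the flats $L$ of $R$ with $r_N(L) \le (c+k)(k - r_{N \con L}(K))$, which include the empty flat, choose one minimising $r_{N \con L}(K)$. Then $r_N(L) \le b$. Moreover, each $P \subseteq E(R)$ with $r_N(P) \le c+k$ is skew to $K$ in $N \con L$, since otherwise $\cl_R(L \cup P)$ would be a better choice.

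The matroid $G$ has $b+1$ mutually skew $\PG(c-1,q)$-restrictions. To see this, take $b+1$ independent $c$-dimensional subspaces of $\GF(q)^n$, and let the deleted flat be the kernel of a linear map to $\GF(q)^c$ that is bijective on each of them. So if $M \del W$ has a $G$-restriction, then, as $r_M(L) \le b$, there is a set $P \subseteq E(R) - W$ that is skew to $L$ in $M$ and satisfies $M|P \cong \PG(c-1,q)$.

Any element of $\cl_R(P) \cap L$ would be a loop of $M$. So these two flats of $R$ are disjoint, and hence skew in $R$. Since $r_N(P) \le c+k$, we obtain
\[r_R(P) = r_{N \con L}(P) = r_{N \con (L \cup K)}(P) = r_{M \con L}(P) = c.\]
Thus $P$ consists of $\frac{q^c-1}{q-1}$ points and has rank $c$ in $R$, so it is a flat of $R$. But every rank-$c$ flat of $R$ meets $W$, a contradiction.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

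\item\label{r:bq}
J.E. Bonin, H. Qin,
Size functions of subgeometry-closed classes of representable combinatorial geometries,
Discrete Math. 224 (2000), 37--60.

\item\label{r:eg}
J.S. Ellenberg, D. Gijswijt,
On large subsets of $\bF_q^n$ with no three-term arithmetic progression,
Ann. of Math. 185 (2017), 339--343.

\item\label{r:fp}
J. Fox, H.T. Pham,
Popular progression differences in vector spaces II,
Discrete Anal. (2019), Paper No. 16.

\item\label{r:fy}
B. Frederickson, L. Yepremyan,
Generic solutions to symmetric linear equations,
arXiv:2610.02177 (2026).

\item\label{r:fk}
H. Furstenberg, Y. Katznelson,
An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory,
J. Anal. Math. 45 (1985), 117--168.

\item\label{r:ge}
W. Ge,
Unavoidable flats in matroids excluding a uniform minor,
arXiv:2610.41096 (2026).

\item\label{r:gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
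J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{r:gkw}
J. Geelen, J.P.S. Kung, G. Whittle,
Growth rates of minor-closed classes of matroids,
J. Combin. Theory Ser. B 99 (2009), 420--427.

\item\label{r:exp}
J. Geelen, P. Nelson,
On minor-closed classes of matroids with exponential growth rate,
Adv. Appl. Math. 50 (2013), 142--154.

\item\label{r:dhj}
J. Geelen, P. Nelson,
A density Hales-Jewett theorem for matroids,
J. Combin. Theory Ser. B 112 (2015), 70--77; arXiv:1210.4522.

\item\label{r:es}
J. Geelen, P. Nelson,
An analogue of the Erd\H os-Stone theorem for finite geometries,
Combinatorica 35 (2015), 209--214.

\item\label{r:densest}
J. Geelen, P. Nelson,
The densest matroids in minor-closed classes with exponential growth rate,
Trans. Amer. Math. Soc. 369 (2017), 6751--6776.

\item\label{r:spanning}
J. Geelen, P. Nelson,
The structure of matroids with a spanning clique or projective geometry,
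J. Combin. Theory Ser. B 127 (2017), 65--81.

\item\label{r:kantor}
W.M. Kantor,
Dimension and embedding theorems for geometric lattices,
J. Combin. Theory Ser. A 17 (1974), 173--195.

\item\label{r:kung}
J.P.S. Kung,
Extremal matroid theory, in: Graph Structure Theory,
Contemp. Math. 147, Amer. Math. Soc. (1993), 21--61.

\item\label{r:kz}
A. Kupavskii, D. Zakharov,
Spread approximations for forbidden intersections problems,
Adv. Math. 445 (2024), 109653.

\item\label{r:oxley}
J.G. Oxley,
Matroid Theory, second edition,
Oxford University Press (2011).

\item\label{r:tutte}
W.T. Tutte,
A homotopy theorem for matroids I, II,
Trans. Amer. Math. Soc. 88 (1958), 144--174.

\end{list}
\end{document}
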